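\documentclass{amsart}

\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\p}{\mathfrak p}
\newcommand{\calS}{\mathcal S}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The complexity of Kronecker equivalence of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two number fields are Kronecker equivalent if, with finitely many exceptions, the same rational primes have a divisor of degree one in both. We show that deciding Kronecker equivalence is coNP-hard, even when one of the fields is cyclotomic. We also show that it is coNP-hard to decide whether a monic integer polynomial has a root modulo every integer, even when the polynomial has only two irreducible factors. Under the Generalized Riemann Hypothesis both problems are coNP-complete. The same construction proves that it is \#P-hard to compute the density of the primes modulo which an irreducible polynomial has a root, and NP-complete to decide whether a permutation group with two orbits contains a derangement.
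\end{abstract}

\maketitle

\section{Introduction}\label{intro_section}

Let $K$ be a number field, and let $\calS_K$ be the set of rational primes that have a prime divisor of residue degree $1$ in $K$. The question of how far $\calS_K$ determines $K$ goes back to Kronecker \cite{kronecker}. Following Jehne \cite{jehne}, two number fields $K$ and $K'$ are called \textit{Kronecker equivalent} if $\calS_K$ and $\calS_{K'}$ differ by a finite set. This relation is subtle. Equivalent fields can have different degrees and different normal closures, and Saxl's proof \cite{saxl} that a quadratic field is equivalent only to itself uses the classification of finite simple groups. An account of the subject is given in \cite{klingen}.

Kronecker equivalence can be decided by inspecting every element of the Galois group of a common normal closure, but that group may be exponentially large. For several related questions the normal closure can be avoided. One can test in polynomial time whether two fields are isomorphic \cite{aklenstra,hwlenstra}, whether they have the same zeta function (see Remark \ref{zeta_rem}), and whether a polynomial is solvable by radicals \cite{landau-miller}. Is there an equally efficient criterion for Kronecker equivalence? To our knowledge, neither such a criterion nor an obstruction to one was known. We show that none exists unless $\mathrm P=\mathrm{NP}$.

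Throughout, a polynomial is given by the list of \textit{all} its coefficients, written in binary, and a number field is given by a monic irreducible polynomial in $\Z[x]$. Hardness of decision problems refers to deterministic polynomial-time many-one reductions. We write GRH for the Riemann Hypothesis for Dedekind zeta functions. The following result combines Theorems \ref{kronecker_thm} and \ref{upper_thm}.

\begin{thm}\label{main_kronecker}
Deciding whether two number fields are Kronecker equivalent is coNP-hard. This remains true if the first field is $\Q(\zeta_\ell)$, with $\ell$ prime, and the second field contains it. Under GRH the problem is coNP-complete.
\end{thm}

A polynomial in $\Z[x]$ is \textit{intersective} if it has a root modulo every positive integer, or equivalently a root in $\Z_p$ for every prime $p$. An intersective polynomial without a rational root is a counterexample to the Hasse principle. Berend and Bilu \cite{berend-bilu} gave a procedure for deciding intersectivity, again in terms of the splitting field. Theorems \ref{intersective_thm} and \ref{upper_thm} determine the complexity of this problem.

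\begin{thm}\label{main_intersective}
Deciding whether a monic polynomial in $\Z[x]$ is intersective is coNP-hard, even for products of two irreducible polynomials of degree greater than $1$. Under GRH the problem is coNP-complete.
\end{thm}

The number of factors cannot be reduced, since an irreducible polynomial of degree greater than $1$ is never intersective. Intersective polynomials with few factors are studied in \cite{sonn}. Many NP-hard problems about univariate polynomials are known from the work of Plaisted \cite{plaisted}, but they concern sparse polynomials, whose degree may be exponential in the length of the input. Here the degree is at most the length of the input.

For a single irreducible polynomial it is the quantitative question that is hard, as we show in Theorem \ref{density_thm}.

\begin{thm}\label{main_density}
Computing the density of $\calS_K$ for a given number field $K$ is \#P-hard.
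\end{thm}

Behind these results is a statement about finite groups. A \textit{derangement} is a permutation without fixed points. By a theorem of Jordan, every transitive group of degree greater than $1$ contains one. Anzanello and Eberhard \cite{anzanello-eberhard} recently proved the same for groups with two orbits of equal size greater than $1$, as Ellis and Harper had conjectured. When the number of orbits is unrestricted, the existence of a derangement is NP-complete, by work of Buchheim--J\"unger \cite{buchheim-junger} and Cameron--Wu \cite{cameron-wu}. These are the closest precursors of our results. We prove in Theorem \ref{group_thm} that two orbits suffice.

\begin{thm}\label{main_group}
Deciding whether a permutation group with two orbits, given by generators, contains a derangement is NP-complete.
\end{thm}

With many orbits available, each constraint of a combinatorial problem can be given an orbit of its own. A number field supplies only one orbit, so all the constraints must be conjugate, and this is the main difficulty. We overcome it with a ternary code, invariant under a transitive $2$-group, in which a word has no zero entry precisely when exactly one of its Fourier coefficients is nonzero. The translates of this single constraint describe the tilings of a cyclic group by a given list of tiles, and tilings can encode exact covers. We then realize the construction by square roots and cube roots over a cyclic field, without factoring integers and without any unproved hypothesis.

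Section \ref{background_section} collects the arithmetic tools. The combinatorial construction is carried out in \S\ref{group_section} and transferred to number fields in \S\ref{field_section}. Membership in coNP, which is the only place where GRH is used, is proved in \S\ref{upper_section}.

\section{Preliminaries on derangements and polynomial values}\label{background_section}

\subsection{Derangements and primes of degree one}
For a number field $F\subset\bar\Q$ we write $G_F=\Gal(\bar\Q/F)$, and we give this group its Haar probability measure. An element $\sigma\in G_\Q$ is a \textit{derangement of a polynomial} $f\in\Z[x]$ if it fixes no root of $f$. It is a \textit{derangement of a number field} $K$ if $\sigma\circ\varepsilon\ne\varepsilon$ for every embedding $\varepsilon:K\to\bar\Q$. The two notions agree when $f$ defines $K$.

We use the following classical consequence of the Chebotarev Density Theorem; see \cite{berend-bilu}, or \cite[Thm.~2.1 and Prop.~2.4]{krumm} for a version over any number field.

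\begin{thm}\label{chebotarev_thm}
Let $f\in\Z[x]$ be monic and squarefree. For a prime $p\nmid\disc f$, the following are equivalent: $f$ has a root modulo $p$; $f$ has a root in $\Z_p$; a Frobenius element at $p$ is not a derangement of $f$. The density of the set of such primes is the measure of the set of elements of $G_\Q$ that are not derangements of $f$.
\end{thm}

We write $\delta(\calS_K)$ for the density of $\calS_K$.

\begin{cor}\label{criterion_cor}
Two number fields are Kronecker equivalent if and only if they have the same derangements. If $F/\Q$ is Galois and $L\supseteq F$, then $L$ is equivalent to $F$ if and only if $G_F$ contains no derangement of $L$. Moreover, if $\beta$ is the measure in $G_F$ of the set of derangements of $L$, then $\delta(\calS_L)=(1-\beta)/[F:\Q]$.
\end{cor}
\begin{proof}
Every element of a finite Galois group over $\Q$ is a Frobenius element at infinitely many primes, so the first statement follows from Theorem \ref{chebotarev_thm}. The derangements of $F$ are the elements outside $G_F$, and all of these are derangements of $L$. This gives the other two statements.
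\end{proof}

\begin{rem}\label{zeta_rem}
Fields $K$ and $K'$, defined by $g$ and $g'$, have the same zeta function if and only if their permutation characters $\pi$ and $\pi'$ are equal \cite{perlis}. The inner product $\langle\pi,\pi'\rangle$ is the number of irreducible factors of $g$ over $K'$. Hence $\langle\pi-\pi',\pi-\pi'\rangle$ is found from three factorizations, which take polynomial time \cite{aklenstra}. Kronecker equivalence asks instead whether $\pi$ and $\pi'$ have the same zeros.
\end{rem}

\subsection{Multiplicatively independent elements}
We will need algebraic numbers whose conjugates are independent modulo squares or cubes. The next lemma produces them deterministically. Recall that an integer greater than $1$ fails to be a perfect power exactly when the exponents in its factorization have greatest common divisor $1$.

\begin{lem}\label{value_lem}
Let $D$ be a positive integer and let $h\in\Z[x]$ be monic, squarefree and nonconstant, with $h(0)\ne0$. Let $h_1,\dots,h_s$ be the monic irreducible factors of $h$. One can compute in polynomial time an integer $b$ with the following properties.
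\begin{enumerate}
\item Each $a_i=h_i(b)/h_i(0)$ is an integer congruent to $1$ modulo $D\,h(0)\disc h$. Furthermore, $|a_i|>1$ and $|a_i|$ is not a perfect power.
\item Let $E/\Q$ be a finite Galois extension that contains the roots of $h$ and is unramified at the primes not dividing $D$. For every prime $e$, the elements $b-\rho$, where $h(\rho)=0$, are linearly independent in the $\F_e$-vector space $E^\times/E^{\times e}$.
\end{enumerate}
\end{lem}
\begin{proof}
The factors $h_i$ can be computed in polynomial time. Put $D_0=D\,|h(0)\disc h|$ and $c=D_0|h(0)|$, and let $H_i(x)=h_i(cx)/h_i(0)$. Then $H_i\in 1+D_0x\Z[x]$. Each $H_i$ takes the values $0,\pm1$ at no more than $3\deg h_i$ points, so we can find an integer $0\le t\le3\deg h$ with $|H_i(t)|>1$ for all $i$. By extracting integer roots, write $|H_i(t)|=r_i^{k_i}$ with $r_i$ not a perfect power.

A prime $p$ dividing $r_i$ does not divide $D_0$, so $h$ is squarefree modulo $p$. It follows that $p$ divides neither $H_i'(t)$ nor $H_j(t)$ for $j\ne i$. In particular, the $r_i$ are pairwise coprime. Use the Chinese Remainder Theorem to find $0\le t'<\prod r_i^2$ such that
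\[
t'\equiv t\pmod{r_i^2}\quad\text{if }k_i=1,\qquad t'\equiv t+r_i\pmod{r_i^2}\quad\text{if }k_i\ge2.
\]
Modulo $r_i^2$, the value $H_i(t')$ is congruent to $\pm r_i$ in the first case and to $r_iH_i'(t)$ in the second. In both cases $v_p(H_i(t'))=v_p(r_i)$ for every $p\mid r_i$. These exponents have greatest common divisor $1$, so $b=ct'$ satisfies (1).

To prove (2), let $\rho$ be a root of $h_i$, and choose a prime $p$ with $e\nmid v_p(a_i)$. Then $p\nmid D_0$. A prime $\p$ of $E$ above $p$ divides $b-\rho'$ for exactly one root $\rho'$ of $h$, and $\rho'$ is a root of $h_i$. Replacing $\p$ by a conjugate, we may assume that $\rho'=\rho$. As $p$ is unramified in $E$, we have $v_\p(b-\rho)=v_p(a_i)$. Thus $v_\p$ modulo $e$ is a linear functional on $E^\times/E^{\times e}$ that is nonzero on $b-\rho$ and zero on the other elements in question.
\end{proof}

\section{Exact covers and groups with two orbits}\label{group_section}

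An instance of \textit{exact cover by $3$-sets} consists of a positive integer $u$ divisible by $3$, written in unary, and distinct $3$-element subsets $C_1,\dots,C_r$ of $\{1,\dots,u\}$. An \textit{exact cover} is a subfamily that partitions $\{1,\dots,u\}$. Deciding whether one exists is NP-complete \cite[Problem SP2]{garey-johnson}. We fix an instance for this section and the next, and we let $\kappa$ be its number of exact covers.

\textbf{Notation.} Let $k$ be the least odd integer with $2^k-1\ge6u^3$, and put
\[
n=2^k-1,\qquad q=2^{3k},\qquad m=q^2+q+1,\qquad N=nm.
\]
Then $n\mid q-1$ and $3\nmid q-1$, so that $3\nmid n$ and $\gcd(q-1,m)=1$. Let $\ell$ be the least prime congruent to $1$ modulo $N$. Linnik's theorem \cite{linnik} states that $\ell\le N^{O(1)}$. Hence $r,n,q,m,N$ and $\ell$ are all at most $u^{O(1)}$, and $\ell$ can be found by trial in polynomial time.

We first make the problem invariant under translation. The use of a set with distinct differences for this purpose is familiar from hardness proofs for circulant graphs \cite{codenotti}. Let $e_i=i+2ui^2$ for $1\le i\le u$. If $i\ne j$, then the integer $e_i-e_j$ determines $i-j$, by reduction modulo $2u$, and then determines $i+j$. Since $|e_i-e_j|<3u^3$, these differences remain nonzero and distinct modulo $n$. Define subsets of $\Z/n\Z$ by
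\[
A=\{e_1,\dots,e_u\},\qquad T_0=(\Z/n\Z)\setminus A,\qquad T_j=\{e_i:i\in C_j\}\quad(1\le j\le r).
\]
A \textit{tiling} is a set of pairs $(j,z)\in\{0,\dots,r\}\times\Z/n\Z$ such that each element of $\Z/n\Z$ lies in $z+T_j$ for exactly one of the pairs.

\begin{lem}\label{tiling_lem}
There are exactly $n\kappa$ tilings, and each consists of $1+u/3$ pairs.
\end{lem}
\begin{proof}
Since $3\nmid n$, a tiling contains a pair $(0,z_0)$. It contains only one, because $|T_0|>n/2$. By translation it is enough to count the tilings with $z_0=0$. Their remaining pairs give a partition of $A$. If $j\ge1$ and $z+T_j\subseteq A$, then $z=0$, because a nonzero difference of two elements of $A$ determines those elements. The remaining pairs therefore correspond exactly to an exact cover.
\end{proof}

Next we place the pairs $(j,z)$ inside a vector space over $\F_2$. Let $P_1$ and $P_2$ be the subgroups of $\F_{q^3}^\times$ of orders $n$ and $m$. Then $P_1\subset\F_q^\times$ and $\F_{q^3}^\times=\F_q^\times\times P_2$. The cyclic group $P=P_1\times P_2$, of order $N$, acts on $M=\F_{q^3}^2$ by
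\[
(\lambda\mu)\cdot(x,x')=(\mu\lambda x,\ \mu\lambda^3x'),\qquad\lambda\in P_1,\ \mu\in P_2.
\]
The subspace $W=\F_q^2$ is stable under $P_1$. We regard $M$ and $W$ as $\F_2$-vector spaces, with duals $M^*$ and $W^*$.

\begin{lem}\label{cover_lem}
For every $\chi\in M^*$, the set $Z(\chi)=\{\mu\in P_2:\chi(\mu W)=0\}$ is nonempty.
\end{lem}
\begin{proof}
Write $\chi(x,x')=\Tr_{\F_{q^3}/\F_2}(ax+a'x')$. The two $\F_q$-linear equations
\[
\Tr_{\F_{q^3}/\F_q}(a\mu)=\Tr_{\F_{q^3}/\F_q}(a'\mu)=0
\]
have a nonzero solution $\mu\in\F_{q^3}$, which we may scale by an element of $\F_q^\times$ so that it lies in $P_2$. By transitivity of the trace, $\chi$ vanishes on $\mu W$.
\end{proof}

Coverings of a vector space by the translates of one subspace, as in this lemma, are a standard source of Kronecker equivalent fields \cite{jehne,klingen}; see also \cite{cameron-ellis-raynaud}.

Let $\omega$ generate $P_1$. The index of $P_1$ in $\F_q^\times$ exceeds $n\ge r+1$, so we can choose $x_0,\dots,x_r\in\F_q^\times$ in distinct cosets of $P_1$. Put
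\[
w_{j,z}=\omega^z\cdot(x_j,x_j^3),\qquad X=\{w_{j,z}:0\le j\le r,\ z\in\Z/n\Z\},\qquad B=\{w_{j,-t}:0\le j\le r,\ t\in T_j\}.
\]
The $w_{j,z}$ are distinct, and $B\subseteq X\subset W$. Comparing first coordinates shows that the sets $\mu X$, for $\mu\in P_2$, are pairwise disjoint. Their union $\tilde X$ is stable under $P$.

The following lemma is the heart of the construction. It relies on the well-known fact that the points $(x,x^3)$ have distinct pairwise sums in characteristic $2$; see \cite{lindstrom}.

\begin{lem}\label{exactly_one_lem}
Let $c_w\in\F_3$ for $w\in B$. The function $\Phi:W^*\to\F_3$ given by
\[
\Phi(\psi)=\sum_{w\in B}(-1)^{\psi(w)}c_w
\]
has no zero if and only if exactly one of the $c_w$ is nonzero.
\end{lem}
\begin{proof}
If exactly one $c_w$ is nonzero, then clearly $\Phi$ has no zero. Conversely, suppose that $\Phi$ has no zero. Then $\Phi^2=1$, that is,
\begin{equation}\label{square_eq}
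\sum_{w\in B}c_w^2+2\sum_{\{w,w'\}}c_wc_{w'}(-1)^{\psi(w+w')}=1\qquad\text{for all }\psi\in W^*,
\end{equation}
where the second sum is over the $2$-element subsets of $B$. If $x\ne x'$ in $\F_q$, then $x+x'$ and $x^3+x'^3=(x+x')^3+xx'(x+x')$ determine $xx'$, and hence determine $\{x,x'\}$. The sums $w+w'$ in \eqref{square_eq} are therefore nonzero and distinct. Distinct characters $W^*\to\F_3^\times$ are linearly independent over $\F_3$, so all the products $c_wc_{w'}$ vanish. Thus at most one $c_w$ is nonzero, and at least one is nonzero because $\Phi\ne0$.
\end{proof}

For $\mu\in P_2$, call a function $y:\mu X\to\F_3$ \textit{admissible} if for every $\tau\in\mu P_1$ there is exactly one $w\in B$ with $y(\tau w)\ne0$.

\begin{lem}\label{admissible_lem}
For each $\mu\in P_2$ there are exactly $2^{1+u/3}\,n\kappa$ admissible functions on $\mu X$.
\end{lem}
\begin{proof}
We have $w_{j,z}\in\omega^aB$ if and only if $a\in z+T_j$. Hence $y$ is admissible if and only if $\{(j,z):y(\mu w_{j,z})\ne0\}$ is a tiling. Now apply Lemma \ref{tiling_lem}, noting that each nonzero value can be chosen in two ways.
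\end{proof}

We can now prove the group-theoretic form of our results.

\begin{thm}\label{group_thm}
One can construct in polynomial time generators of a permutation group $G$ with two orbits such that $G$ contains a derangement if and only if $\kappa>0$. Consequently, Theorem \ref{main_group} holds.
\end{thm}
\begin{proof}
Let $V$ be the space of functions $\tilde X\to\F_3$. For $\chi\in M^*$ and $\tau\in P$, define linear operators on $V$ by
\[
(D_\chi y)(w)=(-1)^{\chi(w)}y(w),\qquad(\Pi_\tau y)(w)=y(\tau^{-1}w).
\]
Fix an injective homomorphism $\iota:P\to\F_\ell^\times$. Let $G$ be the group of all pairs of affine maps of $V$ and $\F_\ell$ of the form
\begin{equation}\label{element_eq}
y\mapsto D_\chi\Pi_\tau y+y_0,\qquad x\mapsto\iota(\tau)x+c_0,
\end{equation}
where $\chi\in M^*$, $\tau\in P$, $y_0\in V$ and $c_0\in\F_\ell$. For $\tau\in P$ and $\psi\in W^*$, consider the nonzero linear functional
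\[
\Lambda_{\tau,\psi}(y)=\sum_{w\in B}(-1)^{\psi(w)}y(\tau w).
\]
We have $\Lambda_{\tau,\psi}\circ D_\chi=\Lambda_{\tau,\psi+(\chi\circ\tau)|_W}$ and $\Lambda_{\tau,\psi}\circ\Pi_{\tau'}=\Lambda_{\tau'^{-1}\tau,\psi}$. It follows that $G$ acts transitively on the set $\Omega$ of affine hyperplanes $\Lambda_{\tau,\psi}=c$, where $c\in\F_3$. Thus $G$ has two orbits on $\Omega\sqcup\F_\ell$. This set has at most $3Nq^2+\ell$ points, and generators for the action can be written down in polynomial time.

Suppose that \eqref{element_eq} is a derangement. Since it fixes no point of $\F_\ell$, we have $\tau=1$. By Lemma \ref{cover_lem} there is some $\mu\in Z(\chi)$. For $\tau'\in\mu P_1$ and $\psi\in W^*$, the functional $\Lambda_{\tau',\psi}$ is invariant under $D_\chi$. As its kernel is moved by \eqref{element_eq}, we must have $\Lambda_{\tau',\psi}(y_0)\ne0$. By Lemma \ref{exactly_one_lem}, $y_0$ is admissible on $\mu X$, so $\kappa>0$.

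Conversely, if $\kappa>0$, choose $y_0\in V$ admissible on every $\mu X$. Then no $\Lambda_{\tau,\psi}$ vanishes at $y_0$, so translation by $y_0$ on $V$ and by $1$ on $\F_\ell$ is a derangement.

This proves NP-hardness. The problem is in NP because membership in a permutation group can be tested in polynomial time \cite{furst-hopcroft-luks}.
\end{proof}

\section{Number fields attached to an exact cover problem}\label{field_section}

We retain the notation of \S\ref{group_section}. Our aim is to build a number field whose embeddings behave like the hyperplanes in the proof of Theorem \ref{group_thm}.

\subsection{Construction of the fields}
Let $F$ be the subfield of $\Q(\zeta_\ell)$ of degree $N$. It is generated by the Gaussian period $\theta=\Tr_{\Q(\zeta_\ell)/F}\zeta_\ell$. We fix an isomorphism of $\Gal(F/\Q)$ with $P$. Since $N$ is odd, $\zeta_3\notin F$.

Let $\varphi_1,\dots,\varphi_s$ be a basis of $M^*$. The minimal polynomials of $\theta+1,\dots,\theta+s$ are distinct, because these numbers have distinct traces. Apply Lemma \ref{value_lem} to their product, with $D=3\ell$, to obtain an integer $b_0$, and put $\alpha_i=b_0-i-\theta$. Then the algebraic integers $\tau(\alpha_i)$, for $\tau\in P$ and $1\le i\le s$, are independent modulo squares in $F(\zeta_3)$. For $v\in M$ define
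\[
d(v)=\prod_{i=1}^s\prod_{\tau\in P}\tau(\alpha_i)^{\varphi_i(\tau^{-1}v)},
\]
where the exponents are taken in $\{0,1\}$. The following properties are immediate:
\begin{itemize}
\item $\tau(d(v))=d(\tau v)$ for $\tau\in P$;
\item $d(v)d(v')/d(v+v')$ is a square in $F$;
\item if $v\ne0$, then $d(v)$ is not a square in $F(\zeta_3)$.
\end{itemize}
Choose a square root $\rho_v$ of each $d(v)$. Every $\sigma\in G_F$ determines an element $\chi_\sigma\in M^*$ by the rule $\sigma(\rho_v)=(-1)^{\chi_\sigma(v)}\rho_v$. By Kummer theory, the homomorphism
\begin{equation}\label{quadratic_kummer}
G_F\to\Gal(F(\zeta_3)/F)\times M^*,\qquad\sigma\mapsto(\sigma|_{F(\zeta_3)},\chi_\sigma),
\end{equation}
is surjective.

The field $E=\Q(\zeta_{3\ell})(\rho_v:v\in M)$ is Galois over $\Q$, and is unramified at the primes not dividing $D_1=6\ell\,|N_{F/\Q}(\alpha_1\cdots\alpha_s)|$. The polynomial $\prod_{w\in\tilde X}(x^2-d(w))$ lies in $\Z[x]$, is squarefree, and has nonzero constant term. Applying Lemma \ref{value_lem} to it with $D=D_1$, we obtain an integer $b$ such that the elements $b\pm\rho_w$, for $w\in\tilde X$, are independent modulo cubes in $E$. The elements
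\[
\eta_w=(b+\rho_w)(b-\rho_w)^2,\qquad w\in\tilde X,
\]
are then also independent modulo cubes in $E$. Changing the sign of $\rho_w$ replaces $\eta_w$ by
\begin{equation}\label{sign_eq}
(b-\rho_w)(b+\rho_w)^2=\eta_w^{-1}\,(b^2-d(w))^3.
\end{equation}
Finally, we set
\[
K=F(\rho_w:w\in W),\qquad\gamma=\prod_{w\in B}\eta_w\in K,\qquad L=K(\gamma^{1/3}).
\]
We have $\Gal(K/F)\cong W^*$, and $\gamma$ is not a cube in $K$. Hence $[L:\Q]=3Nq^2$.

\begin{lem}\label{time_lem}
For a suitable choice of the square roots $\rho_v$, defining polynomials for $L$ and $L(\zeta_\ell)$ can be computed in time $u^{O(1)}$.
\end{lem}
\begin{proof}
All the finite sets above, and the degrees of $F$, $K$ and $L(\zeta_\ell)$, have size $u^{O(1)}$. Lemma \ref{value_lem} is invoked twice, on inputs of length $u^{O(1)}$. Let $w_1,\dots,w_t$ be a basis of $W$, so that $t=6k$. Then
\[
K\cong F[Y_1,\dots,Y_t]/(Y_i^2-d(w_i):1\le i\le t).
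\]
If $w=\sum_{i\in I}w_i$, then $d(w)/\prod_{i\in I}d(w_i)$ is an explicit product of even powers of the $\tau(\alpha_j)$, with exponents of absolute value at most $t$. Halving the exponents and multiplying by $\prod_{i\in I}Y_i$ gives a choice of $\rho_w$. Thus $\gamma$ is a product of $u^{O(1)}$ explicit elements, each of length $u^{O(1)}$. We can therefore compute the multiplication table of $L=K[Y]/(Y^3-\gamma)$ over $\Q$ in polynomial time.

For $c\in\Z$, consider the algebraic integer $\theta+cY_1+\dots+c^tY_t+c^{t+1}Y$. Two distinct embeddings of $L$ agree on it for at most $t+1$ values of $c$. Hence it generates $L$ for some $0\le c\le(t+1)[L:\Q]^2$, and such a $c$ is recognized by the characteristic polynomial being squarefree. For $L(\zeta_\ell)$, factor the $\ell$-th cyclotomic polynomial over $L$ using \cite{aklenstra}, and find a primitive element in the same way.
\end{proof}

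\subsection{The derangements of $L$}
Suppose that $\sigma\in G_F$ fixes $\zeta_3$, and let $\mu\in Z(\chi_\sigma)$. Then $\sigma$ fixes $\eta_w$ for every $w\in\mu X$, so we may define $y_\sigma(w)\in\F_3$ by
\[
\sigma(\eta_w^{1/3})=\zeta_3^{\,y_\sigma(w)}\,\eta_w^{1/3}.
\]
This does not depend on the choice of cube root. If $\sigma\in G_E$, then $y_\sigma$ is defined on all of $\tilde X$. By Kummer theory, the homomorphism
\begin{equation}\label{cubic_kummer}
G_E\to\F_3^{\tilde X},\qquad\sigma\mapsto y_\sigma,
\end{equation}
is surjective.

\begin{prop}\label{derangement_prop}
An element $\sigma\in G_F$ is a derangement of $L$ if and only if $\sigma$ fixes $\zeta_3$ and $y_\sigma$ is admissible on $\mu X$ for every $\mu\in Z(\chi_\sigma)$.
\end{prop}
\begin{proof}
An embedding of $L$ consists of an embedding $\varepsilon$ of $K$ and a cube root of $\varepsilon(\gamma)$. For each $\tau\in P$, fix one embedding of $K$ that extends $\tau$. It sends $\rho_w$ to $s_\tau(w)\rho_{\tau w}$ for certain signs $s_\tau(w)$. The embeddings that extend $\tau$ are then the maps $\varepsilon_{\tau,\psi}$, for $\psi\in W^*$, given by
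\[
\varepsilon_{\tau,\psi}(\rho_w)=(-1)^{\psi(w)}s_\tau(w)\rho_{\tau w},\qquad w\in W.
\]
If $\tau\in\mu P_1$, then $\tau W=\mu W$, so $\sigma$ fixes $\varepsilon_{\tau,\psi}$ if and only if $\mu\in Z(\chi_\sigma)$. Moreover, \eqref{sign_eq} gives
\begin{equation}\label{conjugate_eq}
\varepsilon_{\tau,\psi}(\gamma)\equiv\prod_{w\in B}\eta_{\tau w}^{\,(-1)^{\psi(w)}s_\tau(w)}\pmod{F^{\times3}}.
\end{equation}

\underline{\textit{Case 1:}} $\sigma(\zeta_3)=\zeta_3^{-1}$. By Lemma \ref{cover_lem}, $\sigma$ fixes some embedding $\varepsilon$ of $K$. Let $\xi$ be a cube root of $\varepsilon(\gamma)$, and write $\sigma(\xi)=\zeta_3^c\xi$. Then $\sigma$ fixes $\zeta_3^{-c}\xi$, so it is not a derangement of $L$.

\underline{\textit{Case 2:}} $\sigma(\zeta_3)=\zeta_3$. Let $\mu\in Z(\chi_\sigma)$ and $\tau\in\mu P_1$. By \eqref{conjugate_eq}, $\sigma$ fixes a cube root of $\varepsilon_{\tau,\psi}(\gamma)$ if and only if
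\[
\sum_{w\in B}(-1)^{\psi(w)}s_\tau(w)\,y_\sigma(\tau w)=0.
\]
By Lemma \ref{exactly_one_lem}, this fails for every $\psi$ if and only if exactly one $w\in B$ has $y_\sigma(\tau w)\ne0$. Letting $\tau$ and $\mu$ vary gives the result.
\end{proof}

\begin{cor}\label{dichotomy_cor}
If $\kappa=0$, then $G_F$ contains no derangement of $L$. If $\kappa>0$, then $G_E$ contains a derangement of $L$.
\end{cor}
\begin{proof}
If $\kappa=0$, there are no admissible functions, while $Z(\chi_\sigma)$ is never empty. If $\kappa>0$, then by \eqref{cubic_kummer} some $\sigma\in G_E$ has $y_\sigma$ admissible on every $\mu X$. In both cases the claim follows from Proposition \ref{derangement_prop}.
\end{proof}

\subsection{Hardness of the three arithmetic problems}

\begin{thm}\label{kronecker_thm}
The fields $L(\zeta_\ell)$ and $\Q(\zeta_\ell)$ are Kronecker equivalent if and only if $\kappa=0$. Consequently, the hardness assertions of Theorem \ref{main_kronecker} hold.
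\end{thm}
\begin{proof}
An automorphism that fixes $\zeta_\ell$ is a derangement of $L(\zeta_\ell)$ if and only if it is a derangement of $L$. Since $F\subseteq\Q(\zeta_\ell)\subseteq E$, the first statement follows from Corollaries \ref{criterion_cor} and \ref{dichotomy_cor}. By Lemma \ref{time_lem}, we have a polynomial-time reduction from the complement of exact cover by $3$-sets.
\end{proof}

To pass to intersective polynomials we need a second factor, which must account both for the primes $p\not\equiv1\pmod\ell$ and for the finitely many exceptional primes. Let $g$ be the defining polynomial of $L$. Applying Lemma \ref{value_lem} to $g$ with $D=\ell^2$, we obtain an integer $a$ such that
\begin{equation}\label{a_eq}
a\equiv1\pmod{\ell^2\disc g},\qquad a\text{ divides a value of }g,\qquad a\text{ is not an $\ell$-th power}.
\end{equation}
In particular, $x^\ell-a$ is irreducible over $\Q$.

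\begin{thm}\label{intersective_thm}
Let $f=g\cdot(x^\ell-a)$. If $\kappa=0$, then $f$ is intersective. If $\kappa>0$, then $f$ has no root modulo $p$ for a set of primes $p$ of positive density. Consequently, the hardness assertion of Theorem \ref{main_intersective} holds.
\end{thm}
\begin{proof}
Suppose that $\kappa=0$, and let $p$ be a prime. We show that $f$ has a root in $\Z_p$.

\underline{\textit{Case 1:}} $p\mid\ell\disc g$. If $p\ne\ell$, then $a\equiv1\pmod p$, and $a$ is an $\ell$-th power in $\Z_p$ by Hensel's lemma. If $p=\ell$, then $a\in1+\ell^2\Z_\ell=(1+\ell\Z_\ell)^\ell$.

\underline{\textit{Case 2:}} $p\nmid\ell\disc g$ and $p\mid a$. By \eqref{a_eq}, $g$ has a root modulo $p$, and hence in $\Z_p$.

\underline{\textit{Case 3:}} $p\nmid a\ell\disc g$. If $p\not\equiv1\pmod\ell$, then every element of $\Z_p^\times$ is an $\ell$-th power. If $p\equiv1\pmod\ell$, then a Frobenius element at $p$ lies in $G_F$. By Corollary \ref{dichotomy_cor} it fixes a root of $g$, so $g$ has a root in $\Z_p$.

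Now suppose that $\kappa>0$, and let $\sigma\in G_E$ be a derangement of $L$. The field $E'=E(\eta_w^{1/3}:w\in\tilde X)$ contains all the roots of $g$, by \eqref{conjugate_eq}. Its degree over $\Q$ has the form $2^i3^j(\ell-1)$, which is prime to $\ell$. Hence $x^\ell-a$ is irreducible over $E'$, and $\sigma|_{E'}$ extends to an automorphism that sends $a^{1/\ell}$ to $\zeta_\ell a^{1/\ell}$. This automorphism fixes $\zeta_\ell$, so it is a derangement of both factors of $f$. The conclusion follows from Theorem \ref{chebotarev_thm}.
\end{proof}

The same reduction shows that it is coNP-hard to decide whether $f$ has a root modulo every prime, or modulo all but finitely many primes.

\begin{thm}\label{density_thm}
With $\nu=2^{1+u/3}\,n\,3^{-n(r+1)}$, we have
\begin{equation}\label{density_eq}
\delta(\calS_L)=\frac1N\left(1-\frac1{2q^6}\sum_{\chi\in M^*}(\nu\kappa)^{|Z(\chi)|}\right).
\end{equation}
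Consequently, Theorem \ref{main_density} holds.
\end{thm}
\begin{proof}
Fix $\chi\in M^*$. By \eqref{quadratic_kummer}, the set of $\sigma\in G_F$ that fix $\zeta_3$ and satisfy $\chi_\sigma=\chi$ has measure $1/(2q^6)$. This set is a union of cosets of $G_E$, and multiplying $\sigma$ by $\sigma'\in G_E$ adds $y_{\sigma'}$ to $y_\sigma$. By \eqref{cubic_kummer}, the restrictions of $y_\sigma$ to the sets $\mu X$, for $\mu\in Z(\chi)$, are therefore independent and uniformly distributed. Since $|X|=n(r+1)$, Lemma \ref{admissible_lem} shows that each is admissible with probability $\nu\kappa$. Formula \eqref{density_eq} now follows from Proposition \ref{derangement_prop} and Corollary \ref{criterion_cor}.

We have $1\le|Z(\chi)|\le m$ for all $\chi$. The right-hand side of \eqref{density_eq} is thus a strictly decreasing function of $\kappa\ge0$, and it can be evaluated exactly in polynomial time at any integer $0\le\kappa\le2^r$. Hence $\kappa$ can be recovered from $\delta(\calS_L)$ by binary search.

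It remains to recall why computing $\kappa$ is \#P-hard. Given a bipartite graph with parts of equal size, add a second copy $v'$ of each vertex $v$ in the first part, and replace each edge $\{v,w\}$ by the triple $\{v,v',w\}$. The exact covers then correspond to the perfect matchings, and counting these is \#P-hard by Valiant's theorem \cite{valiant}.
\end{proof}

\section{Short certificates under the Generalized Riemann Hypothesis}\label{upper_section}

The upper bounds are obtained by a standard argument: under GRH a negative answer is witnessed by a prime of polynomial bit length. The effective Chebotarev theorem was already applied to intersective polynomials in \cite{berend-bilu}.

\begin{lem}\label{small_prime_lem}
Assume GRH. There is an absolute constant $c$ with the following property. Let $f\in\Z[x]$ be monic and squarefree, of degree $d$ and discriminant $\Delta$. Every conjugacy class in the Galois group of $f$ is the Frobenius class of a prime $p\nmid\Delta$ with $p\le\bigl(d!\,(2+\log|\Delta|)\bigr)^c$.
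\end{lem}
\begin{proof}
Let $H$ be the splitting field of $f$, with Galois group $G$ and discriminant $\Delta_H$. Adjoining the roots $\alpha$ of $f$ one at a time shows that the different of $H$ divides $\prod_\alpha f'(\alpha)=\pm\Delta$. Hence $\log|\Delta_H|\le|G|\log|\Delta|$. For a conjugacy class $C$, let $\pi_C(x)$ count the unramified primes up to $x$ with Frobenius class $C$. The theorem of Lagarias and Odlyzko \cite{lagarias-odlyzko}, in the form given in \cite[Th\'eor\`eme 4]{serre}, states that under GRH
\[
\left|\pi_C(x)-\frac{|C|}{|G|}\Li(x)\right|\le c_0\,\frac{|C|}{|G|}\,x^{1/2}\bigl(\log|\Delta_H|+|G|\log x\bigr)\qquad(x\ge2),
\]
with $c_0$ absolute. Since $|G|\le d!$, we get $\pi_C(x)>\log_2|\Delta|$ for $x=(d!\,(2+\log|\Delta|))^c$ and $c$ large enough. At most $\log_2|\Delta|$ primes divide $\Delta$.
\end{proof}

\begin{lem}\label{padic_lem}
Let $f\in\Z[x]$ be monic and squarefree, and let $p$ be a prime. If $f$ has no root in $\Z_p$, then this has a certificate that can be checked in time polynomial in $\log p$ and the length of $f$.
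\end{lem}
\begin{proof}
Let $v$ be the valuation on $\bar\Q_p$ with $v(p)=1$. For $j\ge0$, let $R_j$ be the set of integers $0\le a<p^j$ such that $v(\alpha-a)>j-1$ for some root $\alpha\in\bar\Q_p$ of $f$. Each root accounts for at most one $a$, so $|R_j|\le\deg f$. Put $J=v(\disc f)+1$.

If $f$ has a root in $\Z_p$, then $R_J\ne\emptyset$. Conversely, suppose that $v(\alpha-a)>J-1$ with $a\in\Z$. Every conjugate $\alpha'$ of $\alpha$ over $\Q_p$ then satisfies $v(\alpha-\alpha')>v(\disc f)$, which forces $\alpha'=\alpha$. Thus $f$ has no root in $\Z_p$ if and only if $R_J=\emptyset$.

The certificate is the list $R_1,\dots,R_J$. We have $R_0=\{0\}$, and $R_{j+1}$ consists of the integers $a+cp^j$ such that $a\in R_j$, $0\le c<p$, and $c$ is a root modulo $p$ of the primitive part of $f(a+p^jx)$. A claimed list of these roots is checked by substitution, and by comparing its length with the degree of the greatest common divisor of that polynomial and $x^p-x$ in $\F_p[x]$.
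\end{proof}

\begin{thm}\label{upper_thm}
Under GRH, Kronecker equivalence of number fields and intersectivity of monic polynomials are both in coNP.
\end{thm}
\begin{proof}
Let $g$ and $g'$ be distinct defining polynomials. By Theorem \ref{chebotarev_thm} and Corollary \ref{criterion_cor}, their fields are inequivalent if and only if there is a prime $p\nmid\disc(gg')$ modulo which exactly one of $g$ and $g'$ has a root. By Lemma \ref{small_prime_lem} such a prime can be taken to have polynomial bit length. Primality and the existence of a root modulo $p$ can be checked in polynomial time.

Next, suppose that a nonconstant monic polynomial $f$ is not intersective. We may replace $f$ by its squarefree part. There is a prime $p$ such that $f$ has no root in $\Z_p$. Either $p\mid\disc f$, or a Frobenius element at $p$ is a derangement of $f$. In the latter case Lemma \ref{small_prime_lem} provides a prime of polynomial bit length with the same property. In both cases Lemma \ref{padic_lem} supplies the certificate.
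\end{proof}

\subsection*{Concluding remarks}
All of our hardness results are unconditional, but we do not know how to remove GRH from Theorem \ref{upper_thm}. The conductor $\ell$ in our reduction grows with the input, so the argument says nothing about testing equivalence with one fixed field. Nor does it show that Galois groups are hard to compute: by Theorem \ref{main_group}, detecting a derangement is hard even when generators of the group are given.

\end{document}
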